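\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Autt}{\mathrm{Aut}_{\mathrm{tor}}}

\title{Weighted Delsarte surfaces of small exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esser and Li proved that a weighted Delsarte surface with quotient singularities has maximal Picard number if the exponent $e$ of its toric automorphism group is $1,2,3,4$, or $6$, and is rational if $e \leq 3$. We give a short proof, valid for arbitrary singularities, starting from the fact that the surface is dominated by the Fermat surface of degree $e$. It uses neither Shioda's algorithm nor the classification of lattice polytopes. We also give a short proof that their examples of every geometric genus have maximal Picard number.
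\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective surface has \textit{maximal Picard number} if the rank $\rho$ of its N\'eron--Severi group reaches the upper bound $h^{1,1}$. A blowup raises both numbers by one, so the property is birational, and it makes sense for singular surfaces by passing to a resolution. Beauville \cite{Beauville} surveys the known constructions. Among the classical examples are the Fermat surfaces
$$Y_d \coloneqq \{y_0^d + y_1^d + y_2^d + y_3^d = 0\} \subset \PP^3$$
of degrees $4$ and $6$.

Esser and Li \cite{EL} studied this property for \textit{weighted Delsarte surfaces}, which are cut out of a weighted projective $3$-space by a sum of four monomials with linearly independent exponent vectors. Their main result is a criterion in terms of the group $\Autt(X)$ of diagonal automorphisms of such a surface $X$. The purpose of this paper is to give a simpler proof of it, in the following form.

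\begin{theorem}
\label{thm:intro_aut}
Let $X$ be an irreducible weighted Delsarte surface, and let $e$ be the exponent of $\Autt(X)$. Then $X$ has maximal Picard number when $e \in \{1,2,3,4,6\}$, and $X$ is rational when $e \leq 3$.
\end{theorem}

In \cite[Theorem 1.1]{EL}, the surface is also required to be well-formed and to have quotient singularities. Such a hypersurface is normal and connected, hence irreducible, so Theorem \ref{thm:intro_aut} contains that statement.

The proof in \cite{EL} follows Shioda \cite{Shioda86} in covering $X$ by $Y_d$, where $d$ is the common denominator of the inverse of the exponent matrix. This $d$ can be much larger than $e$. The Picard number is then obtained from a weighted version of Shioda's algorithm, which rests on the description of the Hodge classes of $Y_d$ by residues. Rationality for $e = 2,3$ needs a second argument. That argument uses the theorems of Khovanskii and Fine on Newton polytopes, the classification of hollow lattice $3$-polytopes \cite{Treutlein,AWW,AKW}, and the computation of their Fine interiors \cite{BKS}.

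All of this can be avoided by choosing a smaller cover. The four monomials of $X$ define an isogeny of three-dimensional tori whose kernel is killed by $e$, and the complementary isogeny maps $Y_e$ dominantly to $X$. For $e \leq 3$, Castelnuovo's theorem finishes the proof. For $e = 4,6$, we do not assume the result for $Y_e$. We read it off, for $Y_e$ and $X$ at once, from the standard basis of holomorphic $1$-forms on a plane curve.

The individual ideas are not new. For Delsarte surfaces in $\PP^3$, viewed as abelian covers of a plane branched along four lines, Degtyarev \cite[Section 2.2]{Degtyarev} remarks that the exponent of the deck group can serve as the degree of the Fermat cover. Lemma \ref{lem:quotient} is the weighted form of his remark. The map from a product of Fermat curves to $Y_e$ comes from Shioda and Katsura \cite{SK}. Beauville uses it for $Y_4$ and $Y_6$, and Lemma \ref{lem:descent} and the last step of our proof are adapted from his Propositions 2 and 1 in \cite{Beauville}. He treats the Fermat quartic and sextic curves separately, through explicit maps onto elliptic curves. We replace these maps by a single observation on characters. As in \cite{EL}, the values $4$ and $6$ are special because their cyclotomic fields are quadratic. Our contribution is to show that these few ideas prove the whole criterion.

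Esser and Li also construct examples that lie beyond the reach of the criterion \cite[Theorems 1.3 and 6.1]{EL}. That result has a short proof too.

\begin{theorem}
\label{thm:intro_elliptic}
Every integer $s \geq 1$ is the geometric genus of a well-formed quasismooth weighted Delsarte surface $X_s$ that has maximal Picard number and is birational to a smooth, simply connected elliptic surface.
\end{theorem}

We use their surfaces, and show that a change of variables turns $X_s$ into the twisted Legendre family $ty^2 = x(x-1)(x-t^{2s})$. The invariants then follow from the singular fibers by the count that is standard for extremal elliptic surfaces (see \cite{Shioda72,Kloosterman}). The remaining theorem of \cite{EL}, on quasismooth surfaces of geometric genus zero that need not be Delsarte, is neither used nor reproved here.

Section \ref{sect:prelim} constructs the cover by $Y_e$, and Section \ref{sect:forms} treats holomorphic forms. Section \ref{sect:aut} deduces Theorem \ref{thm:intro_aut} and works out two examples. Section \ref{sect:genus}, which is independent of that proof, establishes Theorem \ref{thm:intro_elliptic}.

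\section{Preliminaries}
\label{sect:prelim}

\noindent \textbf{Notation:}
All varieties are complex, and cohomology is singular cohomology. We write $\mu_e$ for the group of $e$th roots of unity in $\C$.

\subsection{Weighted Delsarte surfaces}

Let $\PP = \PP(a_0,a_1,a_2,a_3)$ be a weighted projective space with coordinates $x_0,\ldots,x_3$. Its dense torus is
$$T \coloneqq (\C^*)^4/\{(c^{a_0},c^{a_1},c^{a_2},c^{a_3}) : c \in \C^*\}.$$
We denote the dense torus of $\PP^3$ by $T'$.

\begin{definition}
A \textit{weighted Delsarte surface} is a hypersurface
$$X = \{m_0 + m_1 + m_2 + m_3 = 0\} \subset \PP,$$
where the $m_i = \prod_j x_j^{a_{ij}}$ are monomials of equal weighted degree and $\det(a_{ij}) \neq 0$. Its \textit{toric automorphism group} $\Autt(X)$ is the stabilizer of $X$ in $T$. The \textit{exponent} of this group is the least $e \geq 1$ with $g^e = 1$ for all $g \in \Autt(X)$.
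\end{definition}

The condition on the determinant says that the endomorphism $(m_0,\ldots,m_3)$ of $(\C^*)^4$ is surjective. In particular, any nonzero coefficients in front of the $m_i$ could be removed by rescaling the variables.

\subsection{The Fermat cover of degree $e$}

\begin{lemma}
\label{lem:quotient}
Let $X$ be an irreducible weighted Delsarte surface, and let $e$ be the exponent of $\Autt(X)$. Then there is a dominant rational map $Y_e \dashrightarrow X$.
\end{lemma}

\begin{proof}
The monomials of $X$ define a surjective homomorphism
$$\psi \colon T \to T', \qquad x \mapsto [m_0(x) : m_1(x) : m_2(x) : m_3(x)],$$
which identifies $T'$ with $T/\ker \psi$. We have $X \cap T = \psi^{-1}(Y_1 \cap T')$. This set is nonempty, hence dense in $X$, and it is stable under $\ker \psi$. So $\ker \psi \subseteq \Autt(X)$, and the $e$th power map of $T$ is trivial on $\ker \psi$. That map therefore factors through a surjective homomorphism $\varphi \colon T' \to T$, with $\varphi(\psi(x)) = x^e$.

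Any $y \in T'$ can be written as $\psi(x)$, and then $\psi(\varphi(y)) = \psi(x^e) = y^e$. It follows that
$$\varphi^{-1}(X \cap T) = \{y \in T' : y^e \in Y_1\} = Y_e \cap T'.$$
Since $\varphi$ is surjective, it maps $Y_e \cap T'$ onto $X \cap T$.
\end{proof}

\section{Holomorphic forms and cyclotomic fields}
\label{sect:forms}

\subsection{Fields of definition}

Let $V$ be a smooth projective variety and $K$ a subfield of $\C$. A subspace of $H^i(V,\C)$ is \textit{defined over $K$} if it is spanned by classes in $H^i(V,K)$. Pullback along any morphism of complex varieties preserves rational cohomology. Hence images and preimages of such subspaces under pullback are again defined over $K$.

\begin{lemma}
\label{lem:descent}
Let $V \dashrightarrow S$ be a dominant rational map of smooth projective surfaces. If $H^{2,0}(V)$ is defined over $K$, then so is $H^{2,0}(S)$.
\end{lemma}

\begin{proof}
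Choose a sequence of blowups $b \colon W \to V$ that makes the map a morphism $g \colon W \to S$. Then $H^{2,0}(W) = b^*H^{2,0}(V)$ is defined over $K$. The map $g^*$ preserves Hodge types, and it is injective because $g_*g^*$ is multiplication by $\deg g$. Thus $H^{2,0}(S)$ is the preimage of $H^{2,0}(W)$ under $g^*$.
\end{proof}

\subsection{The cohomology of the Fermat curve}

\begin{proposition}
\label{prop:field}
If $S$ is a smooth projective surface with a dominant rational map $Y_e \dashrightarrow S$, then $H^{2,0}(S)$ is defined over $K = \Q(\mu_e)$.
\end{proposition}

\begin{proof}
Let $C$ be the smooth projective plane curve with affine equation $u^e + v^e = 1$. By adjunction, its holomorphic $1$-forms are $P(u,v)\,du/v^{e-1}$, where $P$ is a polynomial of degree at most $e-3$. So $H^{1,0}(C)$ has the basis
$$\omega_{a,b} = u^{a-1}v^{b-e}\,du, \qquad a,b \geq 1, \quad a + b < e.$$
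The group $\mu_e \times \mu_e$ acts on $C$ by scaling $u$ and $v$. Label its characters $(\zeta,\eta) \mapsto \zeta^a\eta^b$ by pairs $(a,b)$ with $0 \leq a,b < e$. The form $\omega_{a,b}$ has character $(a,b)$, whose entries sum to less than $e$. Its conjugate has character $(e-a,e-b)$, whose entries sum to more than $e$. Hence no character occurs in both $H^{1,0}(C)$ and $H^{0,1}(C)$, and $H^{1,0}(C)$ is a sum of full eigenspaces of $H^1(C,\C)$. Each eigenspace is defined over $K$, since the group acts by rational matrices and the eigenvalues lie in $K$.

It follows that $H^{1,0}(C)$ is defined over $K$. By the K\"unneth formula, so is $H^{2,0}(C \times C) = H^{1,0}(C) \otimes H^{1,0}(C)$. Now fix $\varepsilon \in \C$ with $\varepsilon^e = -1$, and consider
$$C \times C \dashrightarrow Y_e, \qquad \bigl((u,v),(u',v')\bigr) \mapsto [u : v : \varepsilon u' : \varepsilon v'].$$
This map is dominant, since a general point of $Y_e$ can be scaled so that $y_0^e + y_1^e = 1$. We conclude by applying Lemma \ref{lem:descent} to the composition $C \times C \dashrightarrow S$.
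\end{proof}

\section{Automorphisms and the Picard number}
\label{sect:aut}

Two classical theorems complete the argument (see \cite{GH}). Castelnuovo's theorem says that a complex surface dominated by a rational surface is rational. The Lefschetz $(1,1)$-theorem says that $\rho(S) = \dim_{\Q}\bigl(H^2(S,\Q) \cap H^{1,1}(S)\bigr)$ for a smooth projective surface $S$.

\begin{proof}[Proof of Theorem \ref{thm:intro_aut}]
Let $S$ be a resolution of $X$. By Lemma \ref{lem:quotient}, $Y_e$ dominates $S$.

If $e \leq 3$, then $Y_e$ is a plane, a smooth quadric, or a smooth cubic surface, so it is rational. By Castelnuovo's theorem $S$ is rational, and so it has maximal Picard number, as $\PP^2$ does.

If $e = 4$ or $6$, then $\Q(\mu_e) = \Q(\delta)$ with $\delta = \sqrt{-1}$ or $\sqrt{-3}$. By Proposition \ref{prop:field}, $H^{2,0}(S)$ is spanned by classes $p_j + \delta q_j$ with $p_j, q_j \in H^2(S,\Q)$. Their conjugates $p_j - \delta q_j$ span $H^{0,2}(S)$, so the rational classes $p_j, q_j$ span $H^{2,0}(S) \oplus H^{0,2}(S)$. The orthogonal complement of this space under the cup product is $H^{1,1}(S)$, which is therefore defined over $\Q$. The Lefschetz $(1,1)$-theorem gives $\rho(S) = h^{1,1}(S)$.
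\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:quotient} shows that $X$ is birational to $Y_e/\ker \varphi$, where $\ker \varphi$ lies in the $e$-torsion subgroup $(\Z/e)^3$ of $T'$. This has two consequences.
\begin{enumerate}
\item The surfaces satisfying the criterion fall into finitely many birational classes, and their resolutions have $p_g \leq p_g(Y_6) = 10$.
\item The introduction and Remark 5.3(1) of \cite{EL} state that the criterion covers surfaces that are not quotients of a Fermat surface of degree $1,2,3,4$, or $6$. Up to birational equivalence, this does not happen.
\end{enumerate}
\end{remark}

\begin{example}
The surface
$$\{x_0^3 + x_1^3 + x_2^4 + x_2^2x_3^6 = 0\} \subset \PP(4,4,3,1)$$
has $e = 6$, and is presented in \cite[Example 5.5]{EL} as a quotient of $Y_{12}$. The cover by $Y_6$ is
$\varphi(y) = [y_0^2y_2^2 : y_1^2y_2^2 : y_2^3 : y_3]$,
which pulls the equation back to $y_2^6\sum_i y_i^6$.
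\end{example}

\begin{example}
The surface
$$\{x_0^5 + x_1^6 + x_2^6 + x_0x_3^6 = 0\} \subset \PP(6,5,5,4)$$
also has $e = 6$, and is presented in \cite[Example 5.6]{EL} as a quotient of $Y_{30}$. Here
$\varphi(y) = [y_0^6 : y_0^4y_1 : y_0^4y_2 : y_0^3y_3]$,
and the equation pulls back to $y_0^{24}\sum_i y_i^6$.
\end{example}

\section{Examples of every geometric genus}
\label{sect:genus}

Fix $s \geq 1$. The surface $X_s$ of \cite[Section 6]{EL} is defined by
$$f = x_0^{4s} + x_1^{4s}x_2 + x_2^{2s+1}x_3 + x_3^{2s+1}.$$
The exponent matrix is triangular and invertible, and $f$ is homogeneous of degree $4s(2s+1)^2$ for the weights
$$(a_0,a_1,a_2,a_3) = \bigl((2s+1)^2,\ 4s^2+2s+1,\ 8s^2,\ 4s(2s+1)\bigr).$$
Recall that a surface in $\PP$ is \textit{well-formed} if any three weights have greatest common divisor $1$ and the surface contains only finitely many singular points of $\PP$. It is \textit{quasismooth} if its affine cone is smooth outside the origin.

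\begin{claim}
\label{clm:quasismooth}
The surface $X_s$ is well-formed and quasismooth.
\end{claim}

\begin{proof}
We have $\gcd(a_0,a_2) = 1$. Also $\gcd(a_1,a_3) = 1$, because $a_1$ is odd and $a_3 = 2(a_1-1)$. Any three weights include one of these two pairs. The singular points of $\PP$ lie on the six lines $\{x_i = x_j = 0\}$, and $f$ vanishes identically on none of them. So $X_s$ is well-formed.

At a critical point of $f$ we have
$$x_0 = 0, \quad x_1x_2 = 0, \quad x_1^{4s} + (2s+1)x_2^{2s}x_3 = 0, \quad x_2^{2s+1} + (2s+1)x_3^{2s} = 0.$$
The second and third equations give $x_1 = 0$ and $x_2x_3 = 0$. The fourth then gives $x_2 = x_3 = 0$.
\end{proof}

A quasismooth surface has quotient singularities, which are rational. So $X_s$ is irreducible and has the same geometric genus as its smooth models.

\begin{claim}
\label{clm:Legendre}
The surface $X_s$ is birational to
\begin{equation}
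\label{eq:Legendre}
ty^2 = x(x-1)(x-t^{2s}).
\end{equation}
\end{claim}

\begin{proof}
The Laurent monomials
$$t = \frac{x_1^2x_3}{x_0^2x_2}, \qquad v = \frac{x_2^{s+1}}{x_0^{2s-1}x_1}, \qquad w = \frac{x_1^{4s}x_2}{x_0^{4s}}$$
have weighted degree $0$. In their $3 \times 4$ exponent matrix, deleting the column of $x_0$ or of $x_2$ leaves a minor equal to $-(2s+1)^2$ or $-8s^2$, respectively. These are coprime, so the rows span a saturated sublattice of rank $3$ in $\Z^4$. It must be the whole lattice of monomials of degree $0$, so $t,v,w$ are coordinates on $T$. Substitution gives
$$f/x_0^{4s} = 1 + w + tv^2 + t^{2s+1}v^2/w.$$
Thus $X_s \cap T$ has the equation $tv^2(w + t^{2s}) = -w(w+1)$. The birational change of variables $x = -w$, $y = v(w + t^{2s})$ turns this into \eqref{eq:Legendre}.
\end{proof}

We use the following standard facts about a relatively minimal elliptic surface $S \to \PP^1$ that has a section and at least one singular fiber (see \cite{SS}).
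\begin{enumerate}
\item[(a)] Suppose the generic fiber is $cy^2 = x(x-1)(x-\lambda)$, with $c, \lambda \in \C(t)$. At a point where $\lambda$ or $\lambda - 1$ vanishes to order $n > 0$, the fiber has type $I_{2n}$ if $c$ has even order there, and type $I_{2n}^*$ if $c$ has odd order.
\item[(b)] A fiber of type $I_n$ has $n$ components and Euler number $n$. A fiber of type $I_n^*$ is a tree of $n+5$ smooth rational curves and has Euler number $n+6$.
\item[(c)] The Euler numbers of the singular fibers sum to $12(p_g+1)$, and $h^{1,1} = 10(p_g+1)$.
\item[(d)] (Shioda--Tate) If $r$ is the Mordell--Weil rank and $n_F$ is the number of components of the fiber $F$, then $\rho = r + 2 + \sum_F (n_F - 1)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:intro_elliptic}]
By Claims \ref{clm:quasismooth} and \ref{clm:Legendre}, it remains to study the relatively minimal elliptic surface $S$ over the $t$-line defined by \eqref{eq:Legendre}. By (a), it has a fiber of type $I_{4s}^*$ at $t = 0$, and one of type $I_2$ at each of the $2s$ roots of $t^{2s} = 1$. The substitution
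$$(t,x,y) \mapsto (t^{-1},\, t^{-2s}x,\, t^{1-3s}y)$$
preserves \eqref{eq:Legendre}, so the fiber at $\infty$ is also of type $I_{4s}^*$. All other fibers are smooth.

The Euler numbers sum to $2(4s+6) + 4s = 12(s+1)$. By (c), $p_g = s$ and $h^{1,1} = 10s+10$. By (d),
$$\rho = r + 2 + 2(4s+4) + 2s = r + 10s + 10.$$
Since $\rho \leq h^{1,1}$, we get $\rho = h^{1,1}$, and also $r = 0$.

Finally, let $U \subset S$ be the complement of the singular fibers. Then $\pi_1(U)$ surjects onto $\pi_1(S)$, and it is generated by loops in the zero section and loops in any one smooth fiber. The former are trivial in $S$ because the section is a copy of $\PP^1$. The latter are trivial because we may take the smooth fiber inside a neighborhood that deformation retracts onto the simply connected fiber at $t = 0$. So $S$ is simply connected.
\end{proof}

\end{document}
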